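\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fluid-insulator line of a Bose gas in 1D quasiperiodic lattices at large filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a quasiperiodic lattice of strength $\Delta$ turns a 1D Bose gas into an insulator. We treat the ground state of the quantum Bose-Hubbard model, with tunnelling $J$ and repulsion $U$, in the limit of many atoms per site $n$. The boundary is reached when the longest distance between occupied wells equals $2\ln n/\ln(\Delta/2J)$. We prove that on one side the gas is fully condensed over distances that diverge with $n$. On the other side, for all but a vanishing fraction of chemical potentials, it splits into clusters of fixed atom number. The flux response of a ring changes at the same line. For strong disorder the line consists of straight pieces $\Delta_c=A_m nU$, with slopes in closed form. For every fixed $\Delta>2J$ it lies at $nU$ of order $(\ln n)^{-3}$, with an explicit coefficient.
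\end{abstract}

\maketitle

Disorder and weak repulsion have opposite effects on bosons in 1D. The first confines the atoms to a few deep wells, while the second spreads them over many wells and can restore a common phase. At zero temperature this competition produces a superfluid-insulator transition \cite{GS,Fisher}, which has been explored with ultracold atoms in quasiperiodic lattices \cite{Tanzi,DErrico}. Such lattices differ from random potentials in two ways: single atoms localize only for $\Delta>2J$ \cite{AA}, and the wells follow each other in a rigid order.

Tanzi \emph{et al.} located the fluid-insulator line from the vanishing of the critical momentum \cite{Tanzi}. Lacking an analytical model, they fitted a form adapted from random disorder, $(\Delta_c-2J)/J=A(nU/J)^\alpha$, and found $A=1.3(4)$ and $\alpha=0.86(22)$. On the theory side there are numerical phase diagrams \cite{Roux,Roscilde,Deng,Yao} and a perturbative estimate, whose zero-temperature threshold depends on $n$ and $U$ only through $nU$ \cite{Michal}. For random potentials the line has been estimated by treating the gas as a chain of Josephson-coupled puddles \cite{Falco,Vosk}. Rigorous results concern the Gross-Pitaevskii limit \cite{Koenenberg}, fermions \cite{Mastropietro}, and number squeezing in a double well \cite{Rougerie}. To our knowledge, no controlled derivation of the line exists for the quantum Bose gas in a quasiperiodic lattice at finite interaction.

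In this work we derive the line in the limit of large filling. We prove both sides of it for the exact ground state, without assuming a phase model or a Luttinger liquid. The bounds on the coherence are uniform in the size of the system, so the thermodynamic limit can be taken first.

We consider a ring of $L$ sites with
\begin{equation}
H=\sum_{x,y}(h-\mu)_{xy}\,b_x^\dagger b_y+\frac U2\sum_x n_x^2,\qquad
(hf)_x=-J(f_{x+1}+f_{x-1})-\Delta\cos(2\pi\theta_x)f_x .
\end{equation}
Here $\theta_x=\theta+\beta x$ is reduced to $[-\frac12,\frac12)$. Writing $n_x^2$ in place of $n_x(n_x-1)$ only shifts $\mu$. The irrational $\beta$ has bounded continued-fraction coefficients, and $L$ is the denominator of one of its convergents. The state $\Psi$ is a ground state on Fock space with a definite atom number $N=nL$. The large parameter is $\nu=\Delta/U$; in all cases below $\ln n/\ln\nu\to1$.

We use one probe of coherence and one of transport. Fix a small $\gamma>0$, and let $R=\lfloor\nu^\gamma\rfloor\le L$. The condensate fraction $f_c$ is the largest eigenvalue of $G_{xy}=\langle b_x^\dagger b_y\rangle$ in a window of $R$ consecutive sites, averaged over windows and divided by $nR$. The rigidity $\mathcal D$ is the second derivative of the $N$-atom ground-state energy with respect to a phase twist around the ring. We use the following terms when, for every sufficiently small $\gamma$, the limits hold as $\nu\to\infty$ uniformly in $\theta$ and $L$.
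\begin{itemize}
\item \emph{Fluid:} $f_c\to1$ for all $L\ge R$, and $\mathcal D/U\to\infty$ for $R\le L\le R^2$.
\item \emph{Insulating:} $\mathcal D/U\to0$ for all $L\ge R$. Moreover $f_c\to0$ if $\mu$ avoids a set of Lebesgue measure at most $\Delta\nu^{-\gamma}$, which may depend on the other parameters.
\end{itemize}

The position of the line can be anticipated from the crossover between the Josephson and Fock regimes of two wells \cite{Leggett01}. With $\lambda=\Delta/2J$, wells at distance $\ell$ have a Josephson energy of order $n\Delta\lambda^{-\ell}$. This equals $U$ when $\ell$ is close to
\begin{equation}
\ell_*=2\ln\nu/\ln\lambda .
\end{equation}
The occupied wells are the sites with $|\theta_x|<w/2$, where $w$ is their fraction. Let $d_m$ be the longest arc left empty on a circle of unit length by the points $0,\beta,\dots,(m-1)\beta$, and set $d_t=d_{\lfloor t\rfloor}$. This step function is known explicitly from the three-gap theorem \cite{Slater}, and lies between two constant multiples of $1/m$. If $w>d_m$, any $m$ consecutive sites contain an occupied well. If $w<d_m$, empty stretches of $m$ sites recur throughout the lattice. One therefore expects the transition at $w=d_{\ell_*}$. Our two results prove this; in both, $0<\varepsilon<1$ is arbitrary and fixed.

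\emph{Result A (strong disorder).} Let $\ell_*$ tend to a non-integer limit larger than 1, with integer part $m$. Let $\mu/\Delta$ stay in a compact subset of $(-1,\infty)$. The gas is fluid if $\mu/\Delta\ge-\cos\pi d_m+\varepsilon$, and insulating if $\mu/\Delta\le-\cos\pi d_m-\varepsilon$. In terms of the density, the line is
\begin{equation}
\Delta_c=A_m\,nU,\qquad A_m=\frac{\pi}{\sin\pi d_m-\pi d_m\cos\pi d_m}. \label{lineA}
\end{equation}

For the second result, let $E_0$ be the bottom of the spectrum of $h$ on the infinite lattice, and $\varphi$ the normalized ground state at $\theta=0$. Define
\begin{equation}
u(k)=\sum_x\varphi_xe^{2\pi ikx},\qquad \kappa^{-1}=\int_0^1\frac{dk}{u(k)u(k+\beta)},\qquad \mathcal I=\sum_x\varphi_x^4 .
\end{equation}

\emph{Result B (any fixed $\Delta/J>2$).} Write $\mu=E_0+\frac12\pi^2\kappa\Delta w^2$, and let $w\ln\nu$ stay in a compact subset of $(0,\infty)$. The gas is fluid if $w\ge(1+\varepsilon)d_{(1-\varepsilon)\ell_*}$, and insulating if $w\le(1-\varepsilon)d_{(1+\varepsilon)\ell_*}$. The density obeys $nU=(1+o(1))\pi^2\kappa\Delta w^3/3\mathcal I$. Away from the jumps of $d$, the line is therefore
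\begin{equation}
(nU)_c\simeq\frac{\pi^2\kappa}{3\mathcal I}\,\Delta\,d_{\ell_*}^{\,3},\qquad d_{\ell_*}\asymp\frac{\ln(\Delta/2J)}{\ln n}. \label{lineB}
\end{equation}

The proofs are given in the Supplementary material. The main difficulty is on the fluid side. The energy of the weakest link can be much smaller than the zero-point energy of the others, so a comparison of total energies does not resolve it. We use instead that removing an atom from either of two wells leaves almost a ground state. A diamagnetic inequality then forces the two resulting states to coincide.

Equations (\ref{lineA}) and (\ref{lineB}) replace the empirical power law. For strong disorder the exponent is exactly 1 on each piece of the line, and the slope decreases in steps as $\Delta$ grows. At smaller $nU$, $\ln(\Delta_c/2J)$ grows as $(nU/\Delta)^{1/3}\ln n$, apart from the steps of $d$ and the one-body factor $\kappa/\mathcal I$. We also show that for fixed $\Delta/J$ and fixed $(\mu-E_0)/J>0$, where $nU/J$ is of order one, the gas is always fluid at large $n$. No curve $\Delta_c(nU)$ that is independent of $n$ can thus be the transition line.

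For the wavelengths of Ref.~\cite{Tanzi}, $\beta\simeq0.2387$ modulo 1, and $d_m=1-(m-1)\beta$ for $m\le4$. This gives $A_1=1$, $A_2=1.29$, $A_3=2.82$ and $A_4=14.4$. At $U=1.26J$ and $n=3.6$ the self-consistent branch is $m=2$, with $\Delta_c=5.9J$. The experimental fit gives $6.8J$, with a 20\% calibration uncertainty on $\Delta/J$. This comparison is only indicative, since the experiment had a small $n$, a trap and a finite temperature.

In conclusion, we have obtained the fluid-insulator line of the quasiperiodic Bose-Hubbard chain at large filling, and shown that coherence and ring transport select the same line. The transition is sharp in the limit $n\to\infty$. We have not proved algebraic or exponential decay of correlations at fixed $n$, separated the Bose glass from gapped insulators, or computed the real-time critical momentum. The exceptional set for $f_c\to0$ is small in $\mu$, and we do not bound its image in $n$. The limit $\Delta\to2J$ of $\kappa/\mathcal I$ also remains open.

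\section{Supplementary material}

We set $\Delta=1$, so that $U=1/\nu$ and $J\lambda=1/2$. The constants $C,c>0$ and all $o(1)$ terms are uniform in $L$ and $\theta$. A subscript $I$ denotes the restriction of a one-body matrix to an interval, and the determinant on an empty interval is 1.

\subsection{Ground-state bounds}

Let $K=H-E_g\ge0$, where $E_g$ is the ground-state energy on Fock space. In the occupation basis the off-diagonal elements of $K$ are nonpositive, and $\Psi$ is strictly positive in its sector by the Perron-Frobenius theorem. Put $\Phi_x=b_x\Psi$ and $v_x=\|\Phi_x\|=\langle n_x\rangle^{1/2}$. Commuting $b_x$ with $H$ gives
\begin{equation}
K\Phi_x+((h-\mu)\Phi)_x+U(n_x+\tfrac12)\Phi_x=0 . \label{eom}
\end{equation}
The scalar product with $\Phi_x$ yields $v_x((h-\mu)v)_x+U\langle n_x^2-n_x/2\rangle\le0$. Using this first at the maximum of $v$, and then at every site, we find
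\begin{equation}
\langle n_x\rangle\le C\nu,\qquad\langle n_x^2\rangle\le C\nu^2,\qquad (h-\mu)v\le0 . \label{mom}
\end{equation}
Since $\langle b_xKb_x^\dagger\rangle\ge0$, we also have
\begin{equation}
\langle\Phi_x,K\Phi_x\rangle\le\langle[[b_x,H],b_x^\dagger]\rangle=h_{xx}-\mu+U(2\langle n_x\rangle+\tfrac12)\le C . \label{dc}
\end{equation}

Let $\psi>0$ minimize the Gross-Pitaevskii functional $\mathcal E(f)=\langle f,(h-\mu)f\rangle+\frac U2\sum|f_x|^4$. It solves $h_0\psi=0$, with $h_0=h-\mu+U\psi^2$. Positivity of $\psi$ implies $h_0\ge0$, and the equation at the maximum of $\psi$ gives $U\psi_x^2\le C$. We can rewrite
\[
H=\sum_{x,y}(h_0)_{xy}b_x^\dagger b_y+\frac U2\sum_x(n_x-\psi_x^2)^2-\frac U2\sum_x\psi_x^4 .
\]
Comparison with the coherent state of amplitudes $\psi_x$ shows that $\sigma_x^2=\langle(n_x-\psi_x^2)^2\rangle$ obeys
\begin{equation}
\sum_x\sigma_x^2\le\sum_x\psi_x^2\le C\nu L . \label{var}
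\end{equation}
We call a site \emph{regular} if $\sigma_x\le\nu^{3/5}$. The fraction of irregular sites is at most $C\nu^{-1/5}$.

\subsection{Occupied wells and barriers}

We prove two statements, each for some fixed $\zeta\in(0,1/5]$. Put $\tau=\zeta/5$ and $\eta=\nu^{-1/5}$, and call a site \emph{dense} if $\psi_x^2\ge\nu^{1-\tau}$.

(F) In the fluid range of Results A and B, consecutive dense sites $x<y$ have $\ell=y-x\le C\ln\nu$ and
\begin{equation}
T:=J^\ell/\det(h_0+\eta)_{(x,y)}\ge\nu^{-2+\zeta}. \label{T}
\end{equation}

(I) In the insulating range there are \emph{weak} bonds, independent of $\mu$ and at most $C\ln\nu$ apart, on which $Jv_zv_{z+1}\le\nu^{-1-\zeta}$.

All intervals used here are of length $O(\ln\nu)$. Where the ring closes, the potential differs from a quasiperiodic one by $O(1/L)$. This is negligible against the energy margins below, which are at least $c(\ln\nu)^{-2}$. We use two properties of our $\beta$: an arc of length $a$ is visited at least once every $C/a$ sites, and successive visits are at least $c/a$ sites apart.

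\emph{Reduction of (I) to determinants.} Let $\mu_+$ be the upper end of the insulating range. Suppose that $B=(x,y)$, with $\ell=y-x$, satisfies $(h-\mu_+)_B>0$ and
\begin{equation}
\det(h-\mu_+)_B\ge2^{-|B|}\nu^{-o(1)},\qquad \det(h-\mu_+)_I\le2^{-|I|}\nu^{o(1)}\quad(I\subset B). \label{dets}
\end{equation}
The solution of $(h-\mu_+)t=0$ in $B$ with $t_x=1$, $t_y=0$ is
\begin{equation}
t_z=J^{z-x}\det(h-\mu_+)_{(z,y)}/\det(h-\mu_+)_B , \label{cramer}
\end{equation}
so $t_z\le\lambda^{-(z-x)}\nu^{o(1)}$. By (\ref{mom}), $(h-\mu_+)v\le0$ for all $\mu\le\mu_+$. The maximum principle then gives $v_z\le\nu^{1/2+o(1)}(\lambda^{-(z-x)}+\lambda^{-(y-z)})$. On the bond with $z-x=\lfloor(\ell-1)/2\rfloor$ this becomes
\[
Jv_zv_{z+1}\le\nu^{1+o(1)}\lambda^{-\ell}.
\]
Since $\lambda^{\ell_*}=\nu^2$, (I) follows if such intervals, with $\ell\ge(1+c)\ell_*$, recur every $C\ln\nu$ sites.

\emph{Strong disorder.} Here $J\to0$ and the intervals have bounded length. The diagonal of $h_0$ is nonnegative, so $U\psi_x^2\ge\mu+\cos2\pi\theta_x$. Any $m$ consecutive sites include one with $|\theta_x|\le d_m/2$, and in the fluid range it has $\psi_x^2\ge\varepsilon\nu$. Hence $\ell\le m$ and $T\ge c\lambda^{-m}$, which proves (F).

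In the insulating range, there is a fixed arc of phases for which $m$ consecutive sites all have $h_{xx}-\mu_+\ge\varepsilon/2$. These sites form an interval $B$ with $\ell=m+1$ and $(h-\mu_+)_B\ge\varepsilon/4$. It satisfies (\ref{dets}) and recurs at bounded distances, which proves (I).

\emph{Fixed $\Delta/J>2$.} We use three known facts about the almost Mathieu operator.
\begin{enumerate}
\item The eigenvalue distribution of $h_I$ converges weakly to the density of states $d\mathcal N$ as $|I|\to\infty$. The convergence is uniform in $\theta$, by unique ergodicity.
\item The Lyapunov exponent on the spectrum is $\ln\lambda$ \cite{BJ}. By the Thouless formula, $\int\ln(E-E_0)\,d\mathcal N=\ln(J\lambda)=-\ln2$.
\item For Diophantine $\beta$ and subcritical coupling, the transfer matrices at a spectral edge are analytically conjugate to a constant parabolic matrix or to $\pm1$ \cite{Eliasson,AJ}.
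\end{enumerate}
The third fact applies to the dual equation at $E_0$,
\begin{equation}
-\tfrac12[u(k+\beta)+u(k-\beta)]-2J\cos(2\pi k)u(k)=E_0u(k), \label{dual}
\end{equation}
and provides a real-analytic quasiperiodic solution. At the bottom of the spectrum a solution changes sign at most once. A recurrent solution therefore has neither sign changes nor zeros, and we may take $u>0$ and $\int u^2=1$. Its Fourier coefficients form the ground state $\varphi$. Those of $u$, $1/u$ and $1/W$, where $W(k)=u(k)u(k+\beta)$, all decay exponentially.

Write $f=\sum_xg_x\varphi_{\cdot-x}$, that is $\hat f=u\hat g$, and put $q_x=(e^{2\pi i\theta_x}-1)g_x$. A Fourier transform and (\ref{dual}) give the identity
\begin{equation}
Q(f):=\langle f,(h-E_0)f\rangle=\frac12\int_0^1W(k)\,|\hat q(k)|^2dk . \label{Q}
\end{equation}
Set $a_0=2\pi^2\kappa$, $\delta=\mu-E_0=a_0w^2/4$ and $r=\sqrt{\ln\nu}$. Then $r\ll1/w$, while $e^{-cr}$ is smaller than any power of $w$.

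For trial functions, let $\omega$ be an analytic solution of $1+\omega(k+\beta)-\omega(k)=\kappa/W(k)$. It exists because the right side has mean 1 and $\beta$ is Diophantine. Choose $\hat g=e^{2\pi ikx}(1+2\pi i\theta_x\omega)$, so that $\hat q=2\pi i\theta_x\kappa e^{2\pi ikx}/W+O(\theta_x^2)$. Truncate the resulting $f$ at distance $r$ from $x$ and normalize it. For $|\theta_x|\le Cw$ we obtain an orbital with
\begin{equation}
\varphi^x=\varphi_{\cdot-x}+O(w),\qquad Q(\varphi^x)=a_0\theta_x^2+O(w^3). \label{trial}
\end{equation}

For lower bounds, let $S=\{x:\theta_x^2\le w\}$. The spacing of $S$ diverges. Hence the Gram matrix of the functions $e^{2\pi ikx}/\sqrt W$, $x\in S$, tends to $\kappa^{-1}$ times the identity in operator norm. The positivity of $W$ and Bessel's inequality turn (\ref{Q}) into
\begin{equation}
Q(f)\ge c\sum_x\theta_x^2|g_x|^2,\qquad Q(f)\ge(1-o(1))\,a_0\sum_{x\in S}\theta_x^2|g_x|^2 . \label{low}
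\end{equation}
The translates of $\varphi$ centered on $S$ are also asymptotically orthonormal. Thus
\begin{equation}
Q(f)\le Cw^2\|f\|^2\quad\Longrightarrow\quad\|g_{S^c}\|=o(\|f\|),\quad\|g_S\|=(1+o(1))\|f\| . \label{conc}
\end{equation}
Finally, facts 1 and 2 imply that for $|I|\le C\ln\nu$ and $0\le s=o(1)$,
\begin{equation}
\det(h-E_0+s)_I\le2^{-|I|}\nu^{o(1)} . \label{up}
\end{equation}
To see this, replace $s$ by a fixed positive number, use fact 1, and then let that number tend to zero.

We now prove (F). Any $\lfloor(1-\varepsilon)\ell_*\rfloor$ consecutive sites include one with $|\theta_x|\le w/(2+2\varepsilon)$. From $\langle\varphi^x,h_0\varphi^x\rangle\ge0$ and (\ref{trial}), some site within distance $r$ of it has $U\psi^2\ge cw^2$ and is dense. Consecutive dense sites thus have $\ell\le(1-\varepsilon+o(1))\ell_*$.

To bound $U\psi^2$, let $\Theta$ be a tent function of height 1 and half-width $1/w$, centered at the maximum of $\psi$. Multiplying $h_0\psi=0$ by $\Theta^2\psi$ gives
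\[
\langle\Theta\psi,(h-\mu)\Theta\psi\rangle+U\sum_z\Theta_z^2\psi_z^4=J\sum_z\psi_z\psi_{z+1}(\Theta_{z+1}-\Theta_z)^2 .
\]
Hence $U\psi_{\max}^2\le C(\delta/w+w)=o(1)$. Equation (\ref{up}) now gives $T\ge\lambda^{-\ell}\nu^{-o(1)}$, and (F) follows.

For (I), take $w=(1-\varepsilon)d_{(1+\varepsilon)\ell_*}$ and $\mu=\mu_+$. There is an arc of phases, of length at least $c/\ln\nu$, for which $\lfloor(1+\varepsilon)\ell_*\rfloor$ consecutive sites all have $|\theta_x|\ge(1+\varepsilon)w/2$. Such stretches recur every $C\ln\nu$ sites. Let $B$ be one of them with $\lceil r\rceil$ sites removed at each end. If $f$ is supported in $B$, the norm of $g$ outside the stretch is $O(e^{-cr})\|f\|$. Then (\ref{low}) and (\ref{conc}) give $Q(f)\ge(1+\varepsilon)\delta\|f\|^2$, that is $(h-\mu)_B\ge cw^2$.

Next we count the eigenvalues of $(h-\mu)_B$ below $s$, for $s\ge cw^2$. Impose $g_x=0$ at the sites of the stretch with $\theta_x^2\le C's$. For large $C'$, the first bound in (\ref{low}) gives $h-\mu>s$ on this subspace. The number of conditions, and hence of eigenvalues, is at most $1+C\sqrt s\,|B|\le C''\sqrt s\,|B|$. The logarithm is therefore uniformly integrable with respect to the eigenvalue distribution. By facts 1 and 2, $|B|^{-1}\ln\det(h-\mu)_B\to-\ln2$. Together with (\ref{up}) this is (\ref{dets}), and (I) follows.

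\emph{Fixed $J$ and fixed $\mu>E_0$.} Some finitely supported function has energy below $\mu$ for an arc of phases. Testing $h_0\ge0$ with its translates shows that sites with $\psi_x^2\ge c\nu$ occur at bounded distances. Thus $T\ge c$ and $n\ge c\nu$, and (F) holds in this case too.

\subsection{Equation of state}

By (\ref{var}), $n=L^{-1}\sum\psi_x^2+O(\sqrt\nu)$. For strong disorder, $h_0\psi=0$ shows that the nonnegative numbers $U\psi_x^2$ and $U\psi_x^2-\mu-\cos2\pi\theta_x$ have a product $O(J)$. Hence $U\psi_x^2=(\mu+\cos2\pi\theta_x)_++O(\sqrt J)$, and
\[
nU=\int_0^1(\mu+\cos2\pi\theta)_+\,d\theta+o(1).
\]
The integral is strictly increasing for $\mu>-1$ and equals $1/A_m$ at $\mu=-\cos\pi d_m$. This gives Eq.~(\ref{lineA}).

For fixed $\Delta/J$, put $N_x=(\delta-a_0\theta_x^2)_+/U\mathcal I$. The orbitals $\varphi^x$ with $N_x>0$ have separated supports. The trial function $\sum_x\sqrt{N_x}\,\varphi^x$ gives
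\begin{equation}
\frac{\mathcal E(\psi)}L\le-\frac{1+o(1)}{2U\mathcal I}\int(\delta-a_0\theta^2)_+^2\,d\theta=-(1+o(1))\frac{8\,\delta^{5/2}}{15\,U\mathcal I\sqrt{a_0}} . \label{eos}
\end{equation}

For the converse, cut the ring open at a negligible cost $O(\nu)$ and regard $\psi$ as a function on the line. Define $N_x'$ as $N_x$ with $\delta$ replaced by $(1+s)\delta$, for a fixed $s>0$, and let $\rho=\sum_xN'_x\varphi_{\cdot-x}^2$. Since $\mathcal E(\psi)\le0$, (\ref{conc}) applies to $\psi$. As $U\rho\le C\delta$, it gives
\[
U\sum_y\rho_y\psi_y^2=\sum_{x\in S}U\mathcal IN'_x|g_x|^2+o(\delta)\|\psi\|^2 .
\]
We have $a_0\theta_x^2+U\mathcal IN_x'\ge(1+s)\delta$ at every site. By (\ref{low}), $Q(\psi)-\delta\|\psi\|^2+U\sum\rho\psi^2\ge0$. Using $\frac12\psi^4\ge\rho\psi^2-\frac12\rho^2$, we get $\mathcal E(\psi)\ge-\frac U2\sum_{y=1}^L\rho_y^2-O(\nu)$. Letting $s\to0$ shows that (\ref{eos}) is an asymptotic equality.

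The minimum of $\mathcal E$ is concave in $\mu$, with slope $-\sum\psi_x^2$, so this asymptotic law can be differentiated. The result is $nU=(1+o(1))\pi^2\kappa w^3/3\mathcal I$. In particular, $n=\nu^{1+o(1)}$ in both regimes.

\subsection{Coherence across a barrier}

Put $\hat\Phi_x=\Phi_x/\psi_x$. Let $x<y$ be consecutive dense sites satisfying (F), with all sites of $[x,y]$ regular. We prove that
\begin{equation}
\|\hat\Phi_x-\hat\Phi_y\|\le C\nu^{-\zeta/8}. \label{coh}
\end{equation}

\emph{Step 1: lower bound under the barrier.} Let $t$ solve $(h_0+\eta)t=0$ in $B=(x,y)$, with $t_x=1$ and $t_y=0$. Let $t'$ be the solution with the boundary values exchanged. Both are nonnegative and given by the analogue of (\ref{cramer}). Their Wronskian is $T$, so
\begin{equation}
Jt_zt'_{z+1}\ge T\qquad(x\le z<y). \label{wr}
\end{equation}
Let $\mathcal B$ be the set of configurations of $N-1$ atoms on which $\Phi_z<\frac12t_z\Phi_x$ for some $z\in B$. We claim that
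\begin{equation}
\|1_{\mathcal B}\Phi_x\|^2\le\nu^{4/5+o(1)} . \label{har}
\end{equation}
For $\ell=1$ the set is empty, so let $\ell\ge2$. The operators $K_z=K+U(n_z+\frac12-\psi_z^2)_+$ are nonnegative and have nonpositive off-diagonal elements. By (\ref{mom}), (\ref{dc}) and regularity,
\[
\Lambda:=\max_{z\in B}\langle\Phi_x,K_z\Phi_x\rangle\le C\nu^{3/5}.
\]
Equation (\ref{eom}) implies $K_z\Phi_z+((h_0+\eta)\Phi)_z\ge0$ in every configuration. Hence $Z_z=t_z\Phi_x-\Phi_z$ obeys
\[
K_zZ_z+((h_0+\eta)Z)_z\le t_zK_z\Phi_x,\qquad Z_x=0,\quad Z_y\le0 .
\]
Take the scalar product with the positive part $Z_z^+$, and put $\xi_z=\|Z_z^+\|$. Since $\langle Z^+_z,K_zZ_z\rangle\ge\langle Z^+_z,K_zZ^+_z\rangle$, we obtain
\begin{equation}
\xi_z((h_0+\eta)\xi)_z\le t_z\langle Z_z^+,K_z\Phi_x\rangle-\langle Z_z^+,K_zZ_z^+\rangle\le\tfrac14t_z^2\Lambda . \label{kato}
\end{equation}

Define $\tilde t$ as $t$, with $\eta$ replaced by $\eta(1-1/\ell)$. Then $(h_0+\eta)\tilde t=\eta\tilde t/\ell$ in $B$. Because $h_0\ge0$, the replacement changes each determinant by a factor of at most $e$, so $\tilde t$ and $t$ agree within a factor $e$. Let $M$ be the maximum of $\xi_z/\tilde t_z$ over $B$. At the maximizing site, the left side of (\ref{kato}) is at least $M^2\tilde t_z^2\eta/\ell$. Thus $\xi_z^2\le Ct_z^2\Lambda\ell/\eta$ throughout $B$.

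Wherever $\Phi_z<\frac12t_z\Phi_x$ we have $Z_z^+\ge\frac12t_z\Phi_x$. Summing over $z$ gives $\|1_{\mathcal B}\Phi_x\|^2\le C\Lambda\ell^2/\eta$, which is (\ref{har}). The same bound holds for $\Phi_y$ on the set $\mathcal B'$ defined with $t'$.

\emph{Step 2: diamagnetic inequality.} Let $F=\hat\Phi_x+i\hat\Phi_y$. As $K$ is real, (\ref{dc}) gives $\langle F,KF\rangle\le C\nu^{-1+\tau}$. Write $(b_zF)(Y)=|F_z|e^{i\vartheta_z}$, where $Y$ runs over the configurations of $N-2$ atoms. Replacing $F$ by its modulus in the occupation basis changes only the hopping energy. Since $\langle|F|,K|F|\rangle\ge0$,
\begin{equation}
\sum_Y\sum_zJ|F_z||F_{z+1}|\,|e^{i\vartheta_z}-e^{i\vartheta_{z+1}}|^2=\langle F,KF\rangle-\langle|F|,K|F|\rangle\le C\nu^{-1+\tau}. \label{dia}
\end{equation}

Put $\Phi_{zz'}=b_zb_{z'}\Psi$ and $\hat\Phi_{zz'}=\Phi_{zz'}/\psi_z\psi_{z'}$. By regularity, $\hat\Phi_{xx}$, $\hat\Phi_{xy}$ and $\hat\Phi_{yy}$ all have squared norm $1+O(\nu^{-2/5+\tau})$. Let $\mathbb E$ denote the average over $Y$ with weight proportional to $\Phi_{xy}^2$.

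Call $Y$ \emph{good} if adding an atom at $y$ gives a configuration outside $\mathcal B$, and adding an atom at $x$ gives one outside $\mathcal B'$. The sum of $\Phi_{xy}^2$ over the $Y$ that violate the first condition is
\[
\langle1_{\mathcal B}\Phi_x,n_y\Phi_x\rangle\le2\psi_y^2\|1_{\mathcal B}\Phi_x\|^2+\langle n_xn_y1_{n_y>2\psi_y^2}\rangle\le\psi_y^2\,\nu^{4/5+o(1)}+C\nu\sigma_y .
\]
The second condition is symmetric. Hence $Y$ fails to be good with probability at most $\nu^{-1/5+\tau+o(1)}$.

For good $Y$ and $x\le z<y$,
\[
|F_z|\ge\frac{\Phi_{zy}}{\psi_y}\ge\frac{t_z\Phi_{xy}}{2\psi_y},\qquad
|F_{z+1}|\ge\frac{\Phi_{z+1,x}}{\psi_x}\ge\frac{t'_{z+1}\Phi_{xy}}{2\psi_x}.
\]
By (\ref{wr}), each of these $\ell$ bonds has $J|F_z||F_{z+1}|\ge\frac14T\nu^{1-\tau}\hat\Phi_{xy}^2$. The Cauchy-Schwarz inequality along the bonds, with (\ref{dia}) and (\ref{T}), gives
\begin{equation}
\mathbb E\sin^2(\vartheta_x-\vartheta_y)\le C\ell\,\nu^{-2+2\tau}/T+\nu^{-1/5+\tau+o(1)}\le\nu^{-\zeta/2}. \label{sin}
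\end{equation}

\emph{Step 3: from phases to states.} Define the positive ratios $p=\hat\Phi_{xx}/\hat\Phi_{xy}$ and $p'=\hat\Phi_{yy}/\hat\Phi_{xy}$. Both $\mathbb Ep^2$ and $\mathbb Ep'^2$ equal $1+O(\nu^{-2/5+\tau})$. Since $\vartheta_x=\arg(p+i)$ and $\vartheta_y=\arg(1+ip')$,
\[
\sin(\vartheta_x-\vartheta_y)=\frac{1-pp'}{\sqrt{(1+p^2)(1+p'^2)}} .
\]
When $pp'<1$, the squared denominator is at most $2+p^2+p'^2$. By (\ref{sin}) and Cauchy-Schwarz, $\mathbb E(1-pp')_+\le C\nu^{-\zeta/4}$. Moreover, $p+p'\ge2\sqrt{pp'}$ implies
\[
(p-1)^2+(p'-1)^2\le p^2+p'^2-2+4(1-pp')_+ .
\]
Therefore $\mathbb E(p-1)^2\le C\nu^{-\zeta/4}$, or equivalently
\[
\|b_x(\hat\Phi_x-\hat\Phi_y)\|^2\le C\psi_x^2\,\nu^{-\zeta/4}.
\]
This proves (\ref{coh}) on the configurations with $n_x\ge\psi_x^2/2$. On the remaining ones, $\hat\Phi_x$ and $\hat\Phi_y$ each have squared norm at most $C\nu\sigma_x/\nu^{2-2\tau}\le C\nu^{-2/5+2\tau}$, by (\ref{mom}). This completes the proof.

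\subsection{Condensate fraction and rigidity in the fluid regime}

Take $\gamma\le\zeta/100$. All but a fraction $CR\nu^{-1/5}$ of the windows contain only regular sites. In such a window, chaining (\ref{coh}) gives $\|\hat\Phi_x-\hat\Phi_y\|\le CR\nu^{-\zeta/8}$ for any two dense sites. If $x$ or $y$ is not dense, both $G_{xy}$ and $\psi_x\psi_y$ are at most $C\nu^{1-\tau/2}$. For all pairs in the window, therefore,
\begin{equation}
|G_{xy}-\psi_x\psi_y|\le C\nu^{1-\zeta/10}.
\end{equation}
The largest eigenvalue then differs from the trace by at most $CR\nu^{1-\zeta/10}$. In the other windows the trace is at most $CR\nu$. Since $n=\nu^{1+o(1)}$, we conclude that $1-f_c\le\nu^{-\zeta/10+o(1)}$.

For the rigidity we use a series-resistance bound of the type introduced by Leggett \cite{Leggett98}. Place the twist $\chi$ on the bond $z=L$, and expand the ground state as $\Psi(1+i\chi\Xi+O(\chi^2))$, with $\Xi$ real. Write $\Xi(X,z)$ for its value on the configuration $X$ of $N-1$ atoms with one atom added at $z$. To second order in $\chi$,
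\[
\frac{\mathcal D}2=\sum_X\sum_zJ\Phi_z\Phi_{z+1}\big[\delta_{z,L}+\Xi(X,z+1)-\Xi(X,z)\big]^2\ge\sum_X\Big[\sum_z\frac1{J\Phi_z\Phi_{z+1}}\Big]^{-1}.
\]
The inequality holds because the brackets add up to 1 around the ring.

For $L\le R^2$, (\ref{var}) makes every site regular. Fix a dense site $x_0$ and give $X$ the weight $\hat\Phi_{x_0}^2$. By (\ref{coh}) and (\ref{har}), the following fails only on a weight $CL^3\nu^{-\zeta/4}+L\nu^{-1/5+\tau+o(1)}=o(1)$: all dense sites have $\hat\Phi_x\ge\frac12\hat\Phi_{x_0}$, and $X$ lies outside all the sets $\mathcal B$ and $\mathcal B'$. For such $X$, (\ref{wr}) and (\ref{T}) give $J\Phi_z\Phi_{z+1}\ge\frac1{16}\nu^{-1+\zeta-\tau}\hat\Phi_{x_0}^2$ on every bond. Hence $\mathcal D/U\ge c\,\nu^{\zeta-\tau}/L\to\infty$.

\subsection{Fixed atom numbers in the insulating regime}

Place the twist on a weak bond and use $\Psi$ as a trial state. By (I), for every $\mu$ in the insulating range,
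\[
0\le\mathcal D\le2Jv_zv_{z+1}\le2U\nu^{-\zeta}.
\]

To bound $f_c$, we cut the chain into clusters, as in the approximate treatment of Ref.~\cite{Roscilde}, and control the error. Let $\mathcal C$ be the set of sites between two consecutive weak bonds, and $H_{\mathcal C}$ its Hamiltonian when isolated. Let $N_{\mathcal C}^0$ be the atom number in a ground state of $H_{\mathcal C}$. As a trial state, take this ground state in $\mathcal C$ and the reduced state of $\Psi$ outside. The hopping on the two weak bonds then has zero expectation, while in $\Psi$ it is at least $-4\nu^{-1-\zeta}$. The variational principle gives
\[
\langle H_{\mathcal C}\rangle-\min\operatorname{spec}H_{\mathcal C}\le4\nu^{-1-\zeta}.
\]

Let $\mathcal Z$ be the set of values of $\mu$ at which $N_{\mathcal C}^0$ jumps. The lowest energy in each number sector is linear in $\mu$, with integer slope. Every other sector thus lies at least $\operatorname{dist}(\mu,\mathcal Z)$ above the ground state. The probability $P_{\mathcal C}$ that the cluster does not contain $N_{\mathcal C}^0$ atoms obeys
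\[
P_{\mathcal C}\le\min\{1,\;4\nu^{-1-\zeta}/\operatorname{dist}(\mu,\mathcal Z)\}.
\]
Each jump adds at least one atom. By (\ref{mom}) for the isolated cluster, $\mathcal Z$ has at most $C\nu|\mathcal C|$ points below $\mu_++1$. Averaging over $\mu$, as in Wegner's estimate \cite{Wegner}, gives $\int P_{\mathcal C}\,d\mu\le\nu^{-\zeta+o(1)}$ on the insulating range.

Let $P_x=P_{\mathcal C}$ for $x\in\mathcal C$, and let $\bar P$ be its average over sites. By Markov's inequality, $\bar P\le\nu^{-\zeta/2}$ outside a set of $\mu$ of measure $\nu^{-\zeta/2+o(1)}$.

Finally, let $\Pi$ project on $N^0_{\mathcal C}$ atoms in $\mathcal C$. For $x\in\mathcal C$ and $y\notin\mathcal C$, the vectors $b_x\Pi\Psi$ and $b_y\Pi\Psi$ are orthogonal. By (\ref{mom}), $\|b_z(1-\Pi)\Psi\|^2\le C\nu P_{\mathcal C}^{1/2}$ for every $z$. Hence, at any distance,
\begin{equation}
G_{xy}\le C\nu P_x^{1/4}.
\end{equation}
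In a window $I$, the part of $G$ that is block diagonal in the clusters has norm at most $C\nu\ln\nu$. The rest has Hilbert-Schmidt norm at most $C\nu(R\sum_{x\in I}P_x^{1/2})^{1/2}$. Averaging over windows with Jensen's inequality gives
\[
f_c\le\nu^{o(1)}\big(R^{-1}+\bar P^{1/4}\big)\to0 .
\]
This completes the proofs of Results A and B.

\end{document}
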